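\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}

\title{A short proof that Kazhdan groups have cost $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Hutchcroft and Pete that countably infinite groups with property (T) have cost $1$. It uses a random merging process, the definition of property (T), and Bessel's inequality.
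\end{abstract}

\section{Introduction}

The \emph{cost} of a countable group measures how many edges per vertex are needed to connect the group in a translation-invariant random way. The notion comes from orbit equivalence theory, where it was introduced by Levitt \cite{Levitt} and developed by Gaboriau \cite{Gab00}.

We work with its probabilistic form. Let $\Gamma$ be a countable group with identity $o$. It acts by left multiplication on subsets of $\Gamma$, on partitions of $\Gamma$, and on graphs with vertex set $\Gamma$. A random object of one of these types, or a tuple of them, is \textbf{invariant} if this action preserves its law. Then
\[
\cost(\Gamma)=\frac12\inf\bigl\{\E\deg_\omega(o):\ \omega\text{ an invariant random connected graph with vertex set }\Gamma\bigr\}.
\]
This agrees with the infimum of the costs of the free probability measure preserving actions of $\Gamma$ \cite[Proposition 29.5]{KM}.

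For infinite $\Gamma$, Gaboriau \cite{Gab02} showed that $\cost(\Gamma)-1$ is at least the first $\ell^2$-Betti number, and asked whether the two are equal. This Betti number vanishes for groups with Kazhdan's property (T) \cite{BV}, and Hutchcroft and Pete \cite{HP} settled the question for these groups.

\begin{thm}[Hutchcroft and Pete]\label{thm:main}
Every countably infinite Kazhdan group $\Gamma$ has cost $1$. Moreover, for every $\eps>0$, the Cayley graph of $\Gamma$ with respect to any finite symmetric generating set has an invariant random connected spanning subgraph of expected degree at most $2+\eps$.
\end{thm}

We know of two earlier proofs. Both use the theorem of Glasner and Weiss \cite{GW} that, under property (T), weak$^*$ limits of ergodic measures are ergodic. The proof in \cite{HP} repeatedly thins and superimposes independent percolation processes. It measures clusters by their random walk frequencies, and shows that weak mixing persists until a cluster of positive frequency appears. Grabowski, Jard\'on-S\'anchez and Mellick \cite{GJM} gave a streamlined proof, which also covers unimodular random graphs. They show that there is a balanced $n$-colouring with smallest possible boundary, and deduce from its optimality that there is a sparse percolation with finitely many clusters.

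The proof given here needs neither the Glasner--Weiss theorem nor any substitute for it. It involves no ergodicity, cluster frequencies, limits of measures or minimizers. We start with the partition of $\Gamma$ into singletons. At each step we open every cell with a small probability $p$ and merge adjacent open cells. Property (T) implies that after finitely many steps some cell can be singled out in an invariant way. The first time this is possible, that cell must have just been created. It therefore lies in the open set, which has density $p$.

We use property (T) in the form of its definition: $\Gamma$ is \textbf{Kazhdan} if there are a finite set $S\subseteq\Gamma$ and $\kappa>0$ such that
\begin{equation}\label{eq:T}
\parbox{0.82\textwidth}{every unitary representation of $\Gamma$ containing a unit vector $v$ with $\|sv-v\|<\kappa$ for all $s\in S$ contains a non-zero invariant vector.}
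\end{equation}
The only fact we quote is the classical one that such a group is finitely generated, and that \eqref{eq:T} then holds for every finite generating set $S$ with a suitable $\kappa$ \cite[Section 1.3]{BHV}.

Several ingredients are borrowed. The reduction to sparse connected sets is from \cite{HP}, as is the plan of tossing a coin for each cluster, iterating, and stopping when a large cluster first appears. Tracking the density of boundary edges is as in \cite{GJM}. The representation in Section~\ref{ss:cond}, and the use of an invariant vector to single out cells, are taken from Ioana, Kechris and Tsankov \cite[Section 2]{IKT}; property (T) had been applied to connection probabilities before by Lyons and Schramm \cite{LS}. Lemma~\ref{lem:cond} is a form of the known non-approximability of Kazhdan equivalence relations \cite{Pichot}. What we add is the merging process, and the observation that the elementary Lemma~\ref{lem:key} is all that is needed to analyse it.

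In Section~\ref{s:rel}, which is not needed for Theorem~\ref{thm:main}, we apply the same argument to groups with relative property (T).

\section{Proof}

Throughout this section $\Gamma$ is an infinite group with a finite symmetric generating set $S$, which we may assume does not contain $o$. We write $G$ for the Cayley graph, whose edges are the pairs $\{x,xs\}$ with $x\in\Gamma$ and $s\in S$. We write $G[K]$ for the subgraph induced by $K\subseteq\Gamma$, and call $K$ \textbf{connected} if $G[K]$ is.

\subsection{A reduction}\label{ss:red}

The following standard argument attaches every vertex to a given set at the price of one edge per vertex; compare \cite[Proposition II.6]{Gab00} and \cite[Proposition 2.1]{HP}.

\begin{prop}\label{prop:attach}
Let $(\omega,K)$ be an invariant pair consisting of a connected graph $\omega$ with vertex set $\Gamma$ and a non-empty set $K\subseteq\Gamma$. Then $\omega$ has a subgraph $F$, depending equivariantly on $(\omega,K)$, that contains a path from every vertex to $K$ and satisfies $\E\deg_F(o)=2\P(o\notin K)$.
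\end{prop}

\begin{proof}
Fix an enumeration of $\Gamma$. For each $x\notin K$ draw an arrow $x\to x\gamma$, where $\gamma$ is the first group element such that $x\gamma$ is an $\omega$-neighbour of $x$ that is strictly closer to $K$ in $\omega$. Let $F$ consist of the edges carrying an arrow. Following the arrows leads to $K$, and no edge carries two arrows. The expected number of arrows leaving $o$ is $\P(o\notin K)$. By invariance, the expected number entering $o$ is $\sum_\gamma\P(\gamma^{-1}\to o)=\sum_\gamma\P(o\to\gamma)=\P(o\notin K)$.
\end{proof}

Given any invariant connected $\omega$, we may take $K$ to be an independent Bernoulli subset of density $\delta>0$, which is almost surely non-empty because $\Gamma$ is infinite. This gives $\E\deg_\omega(o)\ge2(1-\delta)$, and hence the familiar bound $\cost(\Gamma)\ge1$.

In the other direction, suppose that $K$ is an invariant random non-empty connected set, and take $\omega=G$. Then $F\cup G[K]$ is an invariant connected spanning subgraph of $G$, and
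\begin{equation}\label{eq:upper}
\E\deg_{F\cup G[K]}(o)\le 2+|S|\,\P(o\in K).
\end{equation}
It remains to find such sets $K$ with $\P(o\in K)$ arbitrarily small.

\subsection{A construction}\label{ss:con}

We call the parts of a partition $\pi$ of $\Gamma$ its \textbf{cells}, and write $\pi(x)$ for the cell containing $x$. Fix $p\in(0,1)$ and let $\Pi_0$ be the partition into singletons. Given $\Pi_n$, define $W_n$ and $\Pi_{n+1}$ as follows.
\begin{enumerate}
\item Declare each cell of $\Pi_n$ \textbf{open} with probability $p$ and \textbf{closed} otherwise, independently. Let $W_n$ be the union of the open cells.
\item Let $\Pi_{n+1}$ consist of the closed cells of $\Pi_n$ and the vertex sets of the components of $G[W_n]$.
\end{enumerate}
(To carry out the first step measurably, toss a new coin at every vertex and let each cell use the coin of its first vertex in a fixed enumeration of $\Gamma$. The conditional law of $W_n$ given $\Pi_n$ does not depend on the enumeration.)

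\begin{prop}\label{prop:merge}
For every $n\ge0$ the pair $(\Pi_n,W_n)$ is invariant, the cells of $\Pi_n$ are connected, and
\[
\P\bigl(\Pi_n(o)\ne\Pi_n(s)\bigr)\le(1-p^2)^n\qquad\text{for every }s\in S.
\]
\end{prop}

\begin{proof}
The first two claims follow by induction, since the rules commute with translations and create only connected cells. An open cell, being connected, lies in one component of $G[W_n]$, so cells are never split. If $o$ and $s$ lie in different cells of $\Pi_n$, then with conditional probability $p^2$ both cells are open, in which case $o$ and $s$ lie in the same cell of $\Pi_{n+1}$.
\end{proof}

\subsection{Invariant vectors and condensation}\label{ss:cond}

Let $\Pi$ be an invariant random partition of $\Gamma$. Consider the complex Borel functions $f(\pi,C)$ of a partition $\pi$ and a cell $C\in\pi$ for which
\[
\|f\|^2:=\E\sum_{C\in\Pi}|f(\Pi,C)|^2<\infty.
\]
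Modulo functions of norm zero, these form an $L^2$ space $\cH(\Pi)$. Since $\Pi$ is invariant, the formula $(\gamma f)(\pi,C)=f(\gamma^{-1}\pi,\gamma^{-1}C)$ defines a unitary representation of $\Gamma$ on $\cH(\Pi)$. We call $\Pi$ \textbf{diffuse} if $\cH(\Pi)$ has no non-zero invariant vector.

\begin{lemma}[Condensation]\label{lem:cond}
If $\Gamma$ is Kazhdan, then there exists $n\ge0$ such that $\Pi_n$ is diffuse and $\Pi_{n+1}$ is not.
\end{lemma}

\begin{proof}
The partition $\Pi_0$ is diffuse, because $\cH(\Pi_0)=\ell^2(\Gamma)$ and $\Gamma$ is infinite. The function $v(\pi,C)=\one(o\in C)$ is a unit vector in each $\cH(\Pi_n)$, and by Proposition~\ref{prop:merge},
\[
\|sv-v\|^2=2\,\P\bigl(\Pi_n(o)\neq\Pi_n(s)\bigr)\le2(1-p^2)^n\qquad\text{for every }s\in S.
\]
So \eqref{eq:T} shows that $\Pi_n$ is not diffuse when $n$ is large.
\end{proof}

The next lemma says that no cell of a diffuse partition can be singled out invariantly, and that conditioning on an invariant event does not bias the coins of its cells.

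\begin{lemma}\label{lem:key}
Suppose that $\Pi=\Pi_n$ is diffuse, and write $W=W_n$. Let $K$ be a random subset of $\Gamma$ such that $(\Pi,W,K)$ is invariant, and let $A$ be the event that $K\ne\emptyset$. Then
\begin{enumerate}
\item[(i)] almost surely, $K$ is not a cell of $\Pi$;
\item[(ii)] $\P(A\cap\{o\in W\})=p\,\P(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\P_\pi$ be the conditional law of $(W,K)$ given $\Pi=\pi$, with expectation $\E_\pi$. For $C\in\pi$ put $\xi_C=\one(C\subseteq W)-p$, and define
\[
g(\pi,C)=\P_\pi(K=C)\qquad\text{and}\qquad h(\pi,C)=\E_\pi[\one_A\,\xi_C].
\]
The events $\{K=C\}$ are disjoint, so $\sum_{C\in\pi}g(\pi,C)^2\le1$. Under $\P_\pi$ the variables $\xi_C$ are orthogonal and have $L^2$ norm at most $1$, so $\sum_{C\in\pi}h(\pi,C)^2\le1$ by Bessel's inequality. Thus $g,h\in\cH(\Pi)$.

Since $(\Pi,W,K)$ is invariant, $\P_{\gamma\pi}$ is the translate of $\P_\pi$ by $\gamma$, for every $\gamma$ and almost every $\pi$. Hence $g$ and $h$ are invariant vectors, and so both are zero. Therefore
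\[
\P(K\in\Pi)=\E\sum_{C\in\Pi}g(\Pi,C)=0
\qquad\text{and}\qquad
\P(A\cap\{o\in W\})-p\,\P(A)=\E\,h\bigl(\Pi,\Pi(o)\bigr)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n$ as in Lemma~\ref{lem:cond}, and let $f$ be a non-zero invariant vector in $\cH(\Pi_{n+1})$. The random variable
\[
Z=\sum_{C\in\Pi_{n+1}}|f(\Pi_{n+1},C)|^2
\]
has mean $\|f\|^2\in(0,\infty)$, so it is almost surely finite and $A=\{Z>0\}$ has positive probability. Given $(\Pi_n,W_n)$, on the event $A$ let $K$ be a random cell of $\Pi_{n+1}$, equal to $C$ with probability $|f(\Pi_{n+1},C)|^2/Z$. Off $A$, let $K=\emptyset$. The triple $(\Pi_n,W_n,K)$ is invariant because $f$ is.

Every cell of $\Pi_{n+1}$ is either a cell of $\Pi_n$ or a subset of $W_n$. Thus $K\subseteq W_n$ almost surely by Lemma~\ref{lem:key}(i), and Lemma~\ref{lem:key}(ii) gives
\[
\P(o\in K\mid A)\le\P(o\in W_n\mid A)=p.
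\]
The event $A=\{K\neq\emptyset\}$ is translation invariant, so under $\P(\,\cdot\mid A)$ the set $K$ is invariant, non-empty and connected. By \eqref{eq:upper}, $G$ has an invariant connected spanning subgraph of expected degree at most $2+p|S|$. Since $p$ can be taken arbitrarily small and $\cost(\Gamma)\geq 1$, both assertions follow.
\end{proof}

\section{Relative property (T)}\label{s:rel}

Let $H$ be a subgroup of a countable group $\Gamma$. The pair $(\Gamma,H)$ has \textbf{relative property (T)} if \eqref{eq:T} holds, for some finite $S\subseteq\Gamma$ and $\kappa>0$, with the conclusion weakened to the existence of a non-zero $H$-invariant vector; see \cite[Section 1.4]{BHV}. The following extension of Theorem~\ref{thm:main} is also due to Hutchcroft and Pete, who sketch a proof in \cite[Section 3]{HP}. We follow their idea of choosing one cluster for each coset and joining these clusters by sprinkling.

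\begin{thm}[Hutchcroft and Pete]\label{thm:rel}
If a countable group $\Gamma$ has an infinite normal subgroup $H$ such that $(\Gamma,H)$ has relative property (T), then $\cost(\Gamma)=1$.
\end{thm}

\begin{proof}
Take $S$ as in the definition, symmetric and not containing $o$, and define $G$ as before. Now $G$ may be disconnected. This does not affect Propositions~\ref{prop:attach} and~\ref{prop:merge} or the bound $\cost(\Gamma)\ge1$. Since $H$ is infinite, Lemmas~\ref{lem:cond} and~\ref{lem:key} hold with the same proofs when invariance, of vectors and of the triple $(\Pi,W,K)$, is replaced by $H$-invariance. So we may choose $n$ such that $\cH(\Pi_{n+1})$ has a non-zero $H$-invariant vector $f_0$ while $\cH(\Pi_n)$ has none.

Enumerate $\Gamma=\{\gamma_1,\gamma_2,\ldots\}$. By normality each $\gamma_if_0$ is $H$-invariant, and hence so is the vector $f=(\sum_i2^{-i}|\gamma_if_0|^2)^{1/2}$. The event $A$ that $f(\Pi_{n+1},\cdot)$ is not identically zero has positive probability. It is $\Gamma$-invariant up to null sets, since it occurs exactly when some $(\gamma_if_0)(\Pi_{n+1},\cdot)$ is not identically zero.

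For a coset $c=\gamma H$, the vector $\gamma f$ depends only on $c$. Use it to choose a set $K_c$ as in the proof of Theorem~\ref{thm:main}, making these choices independently given $(\Pi_n,W_n)$. Thus $K_c$ is a cell of $\Pi_{n+1}$ on $A$ and is empty off $A$. The law of $(\Pi_n,W_n,(K_c)_c)$ is $\Gamma$-invariant, where $\gamma$ sends $(K_c)_c$ to $(\gamma K_{\gamma^{-1}c})_c$. As $H$ fixes every coset, each triple $(\Pi_n,W_n,K_c)$ is $H$-invariant. Lemma~\ref{lem:key} now gives $K_c\subseteq W_n$ almost surely and $\P(o\in W_n\mid A)=p$. From now on we condition on $A$. Then $U=\bigcup_cK_c$ is a non-empty $\Gamma$-invariant random set with $\P(o\in U)\le p$.

Let $\eta$ be an independent random graph obtained by adding the edge $\{x,x\gamma_i\}$ with probability $p2^{-i}$, independently for all pairs $(x,i)$ with $\gamma_i\neq o$. Its expected degree is at most $2p$. For any cosets $c,d$ and any $x,y\in\Gamma$, the set
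\[
\{a\in H:\ ax\in K_c,\ ay\in K_d\}
\]
is an $H$-invariant random subset of $H$. It is almost surely empty or infinite: otherwise, conditioning it to be finite and non-empty and picking a uniform element would give an invariant probability measure on the infinite group $H$. Hence, almost surely, whenever the cells $K_c$ and $K_d$ are distinct there is an $i$ such that infinitely many $z\in K_c$ satisfy $z\gamma_i\in K_d$. It follows that $\eta$ almost surely joins every two of these cells, so that $U$ lies in a single component of $G[U]\cup\eta$.

Finally, let $F$ be given by Proposition~\ref{prop:attach}, applied to the complete graph on $\Gamma$ and the set $U$. Then $F\cup G[U]\cup\eta$ is an invariant connected graph on $\Gamma$ with expected degree at most $2+p(|S|+2)$. Letting $p\to0$ completes the proof.
\end{proof}

\section{Closing remarks}

\begin{remark}
The event $A$ in the proof of Theorem~\ref{thm:main} is only known to have positive probability, and Lemma~\ref{lem:key}(ii) is what allows us to condition on it. That statement can be seen as a first-moment version of the results on ergodicity of cluster-wise coin tossing in \cite[Lemma 6.4]{LS} and \cite[Section 2.3]{HP}. We need to control only one coin at a time, which is why Bessel's inequality suffices.
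\end{remark}

\begin{remark}
Property (T) enters only through Lemma~\ref{lem:cond}. For any infinite finitely generated group with $\cost(\Gamma)>1+p|S|/2$, the proof shows that every $\Pi_n$ is diffuse. In that case $\bigoplus_n\cH(\Pi_n)$ is an explicit representation with almost invariant vectors and no non-zero invariant vector.
\end{remark}

\begin{remark}
Like the construction in \cite{HP}, ours tosses a single coin for an entire cell even when the cell is infinite, and there is no reason for the result to be a factor of i.i.d. It therefore does not show that Kazhdan groups have \emph{fixed price} $1$, meaning that all their free probability measure preserving actions have cost $1$.
\end{remark}

\end{document}
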